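\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\var}{\varphi}
\newcommand{\RE}{\operatorname{Re}}

\title[Cousin problems on weakly pseudoconvex domains]{Cousin problems and the Oka principle with finite boundary regularity on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

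\begin{document}

\begin{abstract}
On a strictly pseudoconvex domain, Cartan's Theorems A and B and the Oka principle hold for bundles that are continuous, or of class $C^k$, up to the boundary. We show that they fail on a smoothly bounded pseudoconvex domain in $\C^n$, for every $n\ge2$ and in every class of finite smoothness. Our domain in $\C^2$ is strictly pseudoconvex outside a totally real annulus. For $n\ge3$, an additive Cousin problem with only two sets can lose $(n-2)/2$ H\"older derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is devoted to the theorem below. For a compact set $K\subset\C^n$ and a real number $s\ge0$, we write $\A^s(K)$ for the functions of class $C^s$ on $K$ that are holomorphic in its interior (see Definition \ref{def:A}).

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a bounded domain $D\subset\C^n$ with a $C^\infty$ plurisubharmonic defining function, whose closure is contractible and polynomially convex, and which has the following property. Put
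\[
K_1=\ov D\cap\{|z_1|\le\tfrac12\},\qquad K_2=\ov D\cap\{|z_1|\ge\tfrac14\}.
\]
For each $s\ge0$ there is $f\in\A^s(K_1)$ such that {\rm(i)--(iv)} hold for $t=s$, and also for every $t\in[0,s]$ with
\[
t>s-\frac{n-2}{2}.
\]
\begin{enumerate}[\rm(i)]
\item No function in $\A^t(\ov D)$ agrees with $f$ on the transversal section $D\cap\{z_1=0\}$.
\item The function $c=f/z_1\in\A^s(K_1\cap K_2)$ is not of the form $u_1-u_2$ with $u_i\in\A^t(K_i)$.
\item The line bundle over $\ov D$ with transition function $e^c$ is topologically trivial, and it is holomorphically trivial over $D$. It has no nowhere vanishing section of class $\A^t$.
\item The rank two bundle with transition matrix $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ is not generated over $\ov D$ by its global sections of class $\A^t$.
\end{enumerate}
When $n=2$, the boundary of $D$ is strictly pseudoconvex outside a compact totally real annulus.
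\end{thm}

The first \v Cech cohomology of a covering injects into sheaf cohomology. Thus (ii) says that $H^1(\ov D,\A^s)\ne0$ for the sheaf of germs of class $\A^s$, so that Theorem B fails. Statement (iii) is the failure of the Oka principle, and (iv) is the failure of Theorem A. For $n\ge3$ none of them is restored by giving up fewer than $(n-2)/2$ derivatives. For example, if $n\ge2k+3$, a Cousin problem with $C^k$ data can have no bounded solution (Remark \ref{rem:bounded}).

On a Stein manifold, additive Cousin problems are solvable, and topologically trivial holomorphic vector bundles are holomorphically trivial, by the work of Oka, Cartan and Grauert \cite{Oka39,Gra58}. The corresponding theory with boundary values is well developed for strictly pseudoconvex domains. Henkin \cite{Hen72} extended bounded holomorphic functions from submanifolds in general position. Leiterer \cite{Lei76} and Heunemann \cite{Heu86a,Heu86b} proved the Oka principle and Theorem B for bundles that are continuous up to the boundary. Drinovec Drnov\v sek and Forstneri\v c \cite{DF08} treated bundles of class $\A^k$ for all integers $k\ge0$. Most recently, Forstneri\v c \cite{For26} obtained Theorem A and the Oka principle in the little H\"older--Zygmund classes, and the Oka principle in the big ones with an arbitrarily small loss.

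For data of class $C^\infty$, strict pseudoconvexity is not needed. By Kohn's theorem \cite{Koh73,Koh77}, the $\db$ equation on a smoothly bounded pseudoconvex domain is solvable in $C^\infty(\ov D)$ and in every Sobolev space $W^{l,2}(D)$. Hence smooth Cousin problems have smooth solutions, and the Oka principle holds for line bundles of class $\A^\infty$. This leaves the question of finite smoothness on weakly pseudoconvex domains, which Theorem \ref{thm:main} answers. Kohn's theorem and the Sobolev embedding show that a Cousin problem never loses more than $n+2$ derivatives. The loss in Theorem \ref{thm:main} therefore has the right order of growth in $n$. We do not prove here that the constant $(n-2)/2$ is optimal.

The closest earlier results are the counterexamples to uniform estimates for $\db$. They are due to Sibony \cite{Sib80} in $\C^3$, to Berndtsson \cite{Ber93} and Forn\ae ss--Sibony \cite{FS93} in $\C^2$, and recently to Du \cite{Du26} for real-analytic domains in $\C^n$, $n\ge3$. Diederich and Mazzilli \cite{DM97} showed that bounded holomorphic functions on subvarieties of weakly pseudoconvex domains need not have bounded extensions. These results concern arbitrary data, and as they stand they do not decide our question. The $\db$ equation that comes from a Cousin problem is special: near every boundary point it already has a solution as regular as the data. Likewise, the function in (i) already extends, with no loss, to a neighborhood of the section in $\ov D$. So an obstruction has to be global. To our knowledge no such example was known.

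Our domains are Hartogs domains. Expansion in the fiber variable reduces (i) to an extension problem with weights $e^{-k\var}$, and we build $\var$ as a series whose $\nu$-th term acts at a single, very large, frequency $k_\nu$. This scheme, and the use of small logarithmic masses to force zeros, go back to \cite{Sib80,Ber93,FS93}. In $\C^2$ we place the masses far from the point $z_1=0$, and let them act on it through a thin ellipse on which the weight is otherwise almost harmonic. In higher dimensions the link is a Fermat curve of large degree $q$, along which an extension must grow by a factor of about $2^{(n-2)q}$. Testing functions on a curve is also the method of \cite{DM97,Du26}, and our averaging over roots of unity is like that in Cole's counterexample to the corona theorem \cite[Ch.~4]{Gam78}. The points to be arranged are that the obstruction is invisible over $\{|z_1|\le\frac12\}$, and that the weight stays $C^\infty$ with $k_\nu$ only slightly larger than $4^q$.

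For $n\ge3$ the boundary of our domain contains analytic discs, and the construction uses this.

\begin{ques}
Can a Cousin problem lose a positive number of H\"older derivatives on a smoothly bounded pseudoconvex domain with no analytic disc in its boundary?
\end{ques}

Throughout, $m=n-1$, and points of $\C^n$ are written $(z,w)$ with $z\in\C^m$. We set
\[
R=3m,\qquad B=\{z\in\C^m:|z|<R\},\qquad Z=\{z\in\C^m:|z_1|<\tfrac34,\ |z|<R+2\}.
\]
The holomorphic functions on an open set $U$ are denoted by $\Oc(U)$, and $\Lc u(\sigma)=\sum u_{j\bar l}\,\sigma_j\ov{\sigma_l}$ is the Levi form of $u$. The letter $C$ stands for constants that may change from line to line.

\section{Function spaces on Hartogs domains}

\begin{defn}\label{def:A}
Let $s=l+\alpha$, with $l\ge0$ an integer and $0\le\alpha<1$. The space $C^s(\C^n)$ consists of the functions whose derivatives of order at most $l$ are bounded and continuous, and are $\alpha$-H\"older continuous if $\alpha>0$. For $K\subset\C^n$ compact, $\A^s(K)$ is the space of restrictions to $K$ of such functions that are holomorphic in the interior of $K$. It is a Banach space with the quotient norm.
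\end{defn}

Fix a smooth convex function $\Theta$ on $\R$ that vanishes on $(-\infty,R^2]$, is positive on $(R^2,\infty)$, and satisfies $\Theta((R+1)^2)=1$. To a smooth plurisubharmonic function $\var$ on $\C^m$ we associate the domain
\begin{equation}\label{eq:D}
D=\{\rho<0\},\qquad \rho(z,w)=|w|^2e^{2\var(z)}+\Theta(|z|^2)-1.
\end{equation}
On $\ov D$ we have $|z|\le R+1$ and $|w|e^{\var(z)}\le1$. The fiber of $D$ over $z\in B$ is the full disc $\{|w|<e^{-\var(z)}\}$.

\begin{lemma}\label{lem:geometry}
The domain $D$ is bounded, and $\rho$ is a smooth plurisubharmonic defining function for it. The closure $\ov D$ is contractible and polynomially convex. If $h_1,\dots,h_N\in\A^0(\ov D)$ have no common zero, then there are polynomials $p_i$ such that $\sum p_ih_i$ has no zero on $\ov D$.
\end{lemma}

\begin{proof}
Boundedness and plurisubharmonicity are clear. At a point of $\{\rho=0\}$ with $w\ne0$ we have $\partial\rho/\partial w\ne0$. At a point with $w=0$ we have $|z|=R+1$, so $\rho$ has a nonzero derivative in a direction of the $z$-space. Thus $\rho$ is a defining function. The same computation shows that $\{z_1=0\}$ is transversal to the boundary.

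Choose $L$ with $\var(\lambda z)-\var(z)\le L(1-\lambda)$ for $|z|\le R+1$ and $0\le\lambda\le1$, and an integer $M\ge L+1$. Since $1-\lambda\le\log(1/\lambda)$, the map
\[
T_\lambda(z,w)=(\lambda z,\lambda^Mw),\qquad 0\le\lambda<1,
\]
multiplies $|w|^2e^{2\var}$ by at most $\lambda^2$ on $\ov D$. It also decreases $\Theta(|z|^2)$, strictly where this is positive. Hence $T_\lambda(\ov D)\subset D$, and $\ov D$ is contractible.

As a compact sublevel set of a continuous plurisubharmonic function on $\C^n$, the set $\ov D$ is polynomially convex \cite[Thm.~4.3.4]{Hor90}. Every $h\in\A^0(\ov D)$ is the uniform limit of the functions $h\circ T_\lambda$, which are holomorphic near $\ov D$. By the Oka--Weil theorem, polynomials are dense in $\A^0(\ov D)$, and so the maximal ideal space of this algebra is $\ov D$. Therefore $\sum g_ih_i=1$ for some $g_i\in\A^0(\ov D)$. Take polynomials $p_i$ close to the $g_i$.
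\end{proof}

The next two lemmas relate $C^s$ norms on $D$ to weighted norms on the base.

\begin{lemma}\label{lem:upper}
Let $k\ge1$ be an integer, and let $h\in\Oc(Z)$ satisfy $|h|\le e^{k\var}$. Then for every $s\ge0$,
\[
\|h(z)w^k\|_{\A^s(K_1)}\le Ck^s,
\]
where $C$ depends only on $s$ and $D$.
\end{lemma}

\begin{proof}
The $1/(8k)$-neighborhood of $K_1$ lies in $Z\times\C$. The function $|w|e^{\var}$ is Lipschitz on bounded sets and is at most $1$ on $K_1$. So $|hw^k|\le(1+C/k)^k\le C$ on this neighborhood. By Cauchy's estimates, the derivatives of order $l$ of $hw^k$ are bounded by $C_lk^l$ on the $1/(16k)$-neighborhood. Multiply by a cutoff function that is supported there, equals $1$ on $K_1$, and has derivatives of order $l$ bounded by $C_lk^l$. The product has $C^l(\C^n)$ norm at most $C_lk^l$ for every integer $l$. Interpolation between consecutive integers gives the claim.
\end{proof}

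\begin{lemma}\label{lem:lower}
Let $g\in\A^t(\ov D)$, and let $g=\sum_{k\ge0}g_k(z)w^k$ be its Hartogs series. Then $g_k\in\Oc(B)$, and there is a constant $C$ such that
\[
\sup_B|g_k|e^{-k\var}\le Ck^{-t}\qquad\text{for all }k\ge1.
\]
For $t=0$ it is enough that $g$ be bounded and holomorphic on $D$.
\end{lemma}

\begin{proof}
For $z\in B$, the number $g_k(z)e^{-k\var(z)}$ is the $k$-th Fourier coefficient of $\theta\mapsto g(z,e^{-\var(z)+i\theta})$. These functions of $\theta$ are bounded in $C^t$, uniformly in $z$, so their Fourier coefficients are $O(k^{-t})$ uniformly. The last statement is Cauchy's inequality.
\end{proof}

\section{Construction of the weight}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:weight}
For every $m\ge1$ there exist a smooth plurisubharmonic function $\var$ on $\C^m$, positive integers $k_1<k_2<\cdots$, functions $f_\nu\in\Oc(Z)$, and numbers $\gamma_\nu\ge0$ with $\gamma_\nu\to(m-1)/2$, such that:
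\begin{enumerate}[\rm(a)]
\item $|f_\nu|\le e^{k_\nu\var}$ on $Z$;
\item if $g\in\Oc(B)$ and $g=f_\nu$ on $B\cap\{z_1=0\}$, then $\sup_B|g|e^{-k_\nu\var}\ge\nu^3k_\nu^{\gamma_\nu}$.
\end{enumerate}
When $m=1$, we also have $\Delta\var>0$ outside the segment $[-2,2]$.
\end{prop}

Both cases use the same building block. Let $\Gamma$ be a smooth convex function on $\R$ that vanishes on $(-\infty,\log2]$, has $\Gamma''>0$ on $(\log2,\log3)$, and has slope $1$ on $[\log3,\infty)$. Put $G(\zeta)=\Gamma(\log|\zeta|)$ for $\zeta\in\C$. Then $G\ge0$ is smooth, subharmonic, and nondecreasing in $|\zeta|$. It vanishes exactly for $|\zeta|\le2$, and $\Delta G>0$ for $2<|\zeta|<3$. For a constant $b>0$,
\begin{equation}\label{eq:G}
G(\zeta)\ge\log(|\zeta|/b)\ \text{ for all }\zeta,\qquad\text{with equality for }|\zeta|\ge3.
\end{equation}

The weight will be a series $\var=\sum_{\nu\ge0}\var_\nu$ of smooth nonnegative functions. With $k_0=1$, we shall choose $\var_\nu$ and $k_\nu>k_{\nu-1}$ inductively so that
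\begin{equation}\label{eq:small}
\|\var_\nu\|_{C^\nu(\{|z|\le R+\nu\})}\le2^{-\nu}/k_{\nu-1},\qquad\nu\ge1.
\end{equation}
Then the series converges in $C^\infty(\C^m)$, and
\begin{equation}\label{eq:tail}
0\le k_\nu\sum_{\mu>\nu}\var_\mu\le1\quad\text{on }B.
\end{equation}

\subsection{The case $m=1$}

A logarithmic mass of size $1/2$ forces a zero of order $1$. The next lemma accumulates this excess over many points.

\begin{lemma}\label{lem:masses}
Let $E\subset\C$ be a bounded simply connected domain containing $0$, let $J\subset E\setminus\{0\}$ be a nondegenerate compact real interval, and let $\epsilon>0$. There is a finite set $S\subset J$ such that, for all sufficiently small $\tau>0$, the function
\[
\psi(z)=\frac12\sum_{a\in S}G\Bigl(\frac{z-a}{\tau}\Bigr)
\]
has the following property: if $h\in\Oc(E)$ and $|h|\le e^\psi$, then $|h(0)|\le\epsilon\,e^{\psi(0)}$.
\end{lemma}

\begin{proof}
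Let $\Phi$ map $E$ conformally onto the unit disc with $\Phi(0)=0$, and put $\kappa=\max_J|\Phi|<1$. Choose $N$ with $\kappa^N<\epsilon^2$, and let $S$ consist of any $N$ points of $J$. Put $Q(z)=\prod_{a\in S}(z-a)$.

Suppose the property fails for functions $h_i$ along a sequence $\tau_i\to0$, and set $H_i=(b\tau_i)^{N/2}h_i$. By \eqref{eq:G} and the monotonicity of $G$, for large $i$,
\[
|H_i(z)|^2\le\prod_{a\in S}\max\{|z-a|,3\tau_i\},\qquad|H_i(0)|^2>\epsilon^2|Q(0)|.
\]
A subsequence converges to some $H\in\Oc(E)$ with $|H|^2\le|Q|$ and $|H(0)|^2\ge\epsilon^2|Q(0)|$. In particular $H$ vanishes on $S$. Hence $H^2/Q$ is holomorphic on $E$, is bounded by $1$, and vanishes on $S$. Dividing by a Blaschke product gives $|H(0)^2/Q(0)|\le\kappa^N<\epsilon^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight} for $m=1$]
We take $\gamma_\nu=0$ and $\var_0=0$. For $z=x+iy$, let
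\[
e_\nu(z)=\frac{x^2}{(2+2^{-\nu})^2}+4^\nu y^2,\qquad E_\nu=\{e_\nu<1\},\qquad\theta_\nu=\Gamma(e_\nu\log2).
\]
The ellipses $E_\nu$ lie in $B$, satisfy $\ov{E_{\nu+1}}\subset E_\nu$, and have intersection $[-2,2]$. The function $\theta_\nu\ge0$ vanishes on $\ov{E_\nu}$, and $\Delta\theta_\nu>0$ outside $\ov{E_\nu}$.

Apply Lemma \ref{lem:masses} to $E_\nu$, to an interval $J_\nu\subset(2+2^{-\nu-1},2+2^{-\nu})$, and to $\epsilon=e^{-1}\nu^{-3}$. Let $\psi_\nu$ be the resulting function, with $\tau$ so small that the discs $\{|z-a|\le3\tau\}$, $a\in S$, meet neither $\ov{E_{\nu+1}}$ nor the closed unit disc. Then $\psi_\nu$ is harmonic on $E_{\nu+1}$ and on the unit disc. Put
\[
\var_\nu=\delta_\nu\theta_\nu+\psi_\nu/k_\nu,
\]
with $\delta_\nu>0$ so small, and $k_\nu>k_{\nu-1}$ so large, that \eqref{eq:small} holds. The sum $\var$ is smooth and subharmonic, and $\Delta\var>0$ outside $[-2,2]$.

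On the unit disc, $\sum_\mu\psi_\mu/k_\mu$ is harmonic. Write it as $\RE u$ with $u$ holomorphic, and put $f_\nu=e^{k_\nu u}$. We have $\RE u\le\var$, with equality at $0$. This gives (a), and also
\begin{equation}\label{eq:peak}
|f_\nu(0)|=e^{k_\nu\var(0)}.
\end{equation}

We turn to (b). On $E_\nu$, the functions $\theta_\mu$ with $\mu\le\nu$ vanish, and the functions $\psi_\mu$ with $\mu<\nu$ are harmonic. By \eqref{eq:tail} there is $v\in\Oc(E_\nu)$ with
\[
\RE v+\psi_\nu\le k_\nu\var\le\RE v+\psi_\nu+1\quad\text{on }E_\nu.
\]
Let $g\in\Oc(B)$ satisfy $g(0)=f_\nu(0)$ and $|g|\le Me^{k_\nu\var}$. Then $h=ge^{-v}/(eM)$ satisfies $|h|\le e^{\psi_\nu}$ on $E_\nu$. By Lemma \ref{lem:masses},
\[
|g(0)|\le\nu^{-3}M\,e^{\RE v(0)+\psi_\nu(0)}\le\nu^{-3}M\,e^{k_\nu\var(0)}.
\]
In view of \eqref{eq:peak}, $M\ge\nu^3$.
\end{proof}

\subsection{The case $m\ge2$}

For an integer $q\ge2$, define $F=(F_2,\dots,F_m):\C^m\to\C^{m-1}$ by
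\begin{equation}\label{eq:F}
F_j(\zeta)=\zeta_j^q-\zeta_1^q-1.
\end{equation}
Let $\Pi$ be the closed polydisc $\{|\zeta_j|\le2,\ 1\le j\le m\}$.

\begin{lemma}\label{lem:fermat}
If $g$ is holomorphic near $\Pi$ and $g(0,\zeta_2,\dots,\zeta_m)=(\zeta_2\cdots\zeta_m)^{q-1}$, then
\[
\max_{\Pi\cap\{F=0\}}|g|\ge2^{(m-1)(q-2)}.
\]
\end{lemma}

\begin{proof}
Write $g=\sum c_\alpha\zeta^\alpha$. The series converges absolutely on $\Pi$. For $|\lambda|\le2^q-1$, put
\[
U(\lambda)=\sum_{\beta_1,\dots,\beta_m\ge0}c_{(q\beta_1,\;q\beta_2+q-1,\;\dots,\;q\beta_m+q-1)}\;\lambda^{\beta_1}(\lambda+1)^{\beta_2+\dots+\beta_m}.
\]
This series converges uniformly, and the hypothesis gives $U(0)=1$. So $|U(\lambda)|\ge1$ for some $\lambda$ with $|\lambda|=2^q-1$.

Consider the $q^m$ solutions of $\zeta_1^q=\lambda$, $\zeta_j^q=\lambda+1$ $(j\ge2)$. They lie in $\Pi\cap\{F=0\}$, and $U(\lambda)$ is the mean of $g(\zeta)/(\zeta_2\cdots\zeta_m)^{q-1}$ over them. At one of these points, therefore,
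\[
|g|\ge|\lambda+1|^{(m-1)(q-1)/q}\ge2^{(m-1)(q-1)^2/q}\ge2^{(m-1)(q-2)}.\qedhere
\]
\end{proof}

Where $|\zeta_1|\le1$, on the other hand, the same monomial is controlled by $F$. Indeed, there $|\zeta_j|^{q-1}\le\max\{1,|\zeta_j|^q\}\le2+|F|$. So for a constant $A=A(m)\ge1$, independent of $q$,
\begin{equation}\label{eq:local}
|\zeta_2\cdots\zeta_m|^{q-1}\le Ae^{|F(\zeta)|^2}\qquad\text{if }|\zeta_1|\le1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:weight} for $m\ge2$]
Put $a_\nu=2^{-\nu}$, $r_\nu=2^{-\nu}/10$ and $\eta_\nu=1/(4\nu)$. The closed discs $\{|z_2-a_\nu|\le3r_\nu\}$ are pairwise disjoint. At stage $\nu$ we use the coordinates $\zeta=\zeta^{(\nu)}$ given by
\[
\zeta_2=(z_2-a_\nu)/r_\nu,\qquad\zeta_j=z_j\quad(j\ne2).
\]
In these coordinates $\Pi$ becomes a compact polydisc $\Pi_\nu\subset B$. Let $\chi_\nu$ be a product of $m$ smooth real cutoff functions, the $j$-th of which depends only on $\zeta_j$, equals $1$ for $|\zeta_j|\le2+\eta_\nu$, and vanishes for $|\zeta_j|\ge2+2\eta_\nu$. The supports of the $\chi_\nu$ are pairwise disjoint. Define
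\begin{equation}\label{eq:phinu}
\var_0=\sum_{j\ne2}G(z_j),\qquad\var_\nu=\delta_\nu G(\zeta_2)+\frac1{k_\nu}\chi_\nu^2\,|F(\zeta)|^2\quad(\nu\ge1),
\end{equation}
where $F$ is the map \eqref{eq:F} of degree $q=q_\nu$.

The parameters are chosen in the following order. First take $\delta_\nu=1/N_\nu$, with $N_\nu$ a positive integer so large that the first term of $\var_\nu$ satisfies \eqref{eq:small} with half the bound. Next, given $q$, let $k_\nu$ be the least multiple of $N_1\cdots N_{\nu-1}$ that exceeds $(2+3\eta_\nu)^{2q}$. For large $q$ we have $k_\nu>k_{\nu-1}$ and
\begin{equation}\label{eq:k}
(2+3\eta_\nu)^{2q}\le k_\nu\le2(2+3\eta_\nu)^{2q}.
\end{equation}
Each of the four steps below holds once $q$ is sufficiently large. The threshold depends only on $\nu$, $\delta_\nu$ and the earlier stages. We fix a value $q_\nu$ that is large enough for all four.

\medskip\noindent\emph{Step 1. Smoothness.}
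On the support of $\chi_\nu$, the derivatives of order $l$ of $|F|^2$ are bounded by $C_{\nu,l}\,q^l(2+2\eta_\nu)^{2q}$. By \eqref{eq:k}, as $q\to\infty$,
\begin{equation}\label{eq:tozero}
k_\nu^{-1}|F|^2\to0\ \text{ with all derivatives, uniformly on the support of }\chi_\nu.
\end{equation}
Hence \eqref{eq:small} holds for large $q$.

\medskip\noindent\emph{Step 2. Plurisubharmonicity.}
Write $\chi=\chi_\nu$. At a given point, let $I$ be the set of indices $j$ with $2+\eta_\nu\le|\zeta_j|\le2+2\eta_\nu$. The factors of $\chi$ with $j\notin I$ are locally constant there. Since $F$ is holomorphic,
\begin{align*}
\Lc(\chi^2|F|^2)(\sigma)&\ge\chi^2|dF(\sigma)|^2-4|\chi|\,|\partial\chi(\sigma)|\,|F|\,|dF(\sigma)|-|F|^2|\Lc(\chi^2)(\sigma)|\\
&\ge-|F|^2\bigl(4|\partial\chi(\sigma)|^2+|\Lc(\chi^2)(\sigma)|\bigr)\ \ge\ -C_\nu|F|^2\sum_{j\in I}|\sigma_j|^2.
\end{align*}
Also $\Delta G>0$ on the closed annulus $2+\eta_\nu\le|\zeta_j|\le2+2\eta_\nu$. So for some $c_\nu>0$ independent of $q$,
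\[
\Lc\bigl(\var_0+\delta_\nu G(\zeta_2)\bigr)(\sigma)\ge c_\nu\sum_{j\in I}|\sigma_j|^2.
\]
By \eqref{eq:tozero}, $\var_0+\var_\nu$ is plurisubharmonic for large $q$. Outside the support of $\chi_\mu$, the function $\var_\mu$ is itself plurisubharmonic. These supports are disjoint, so every partial sum of $\sum\var_\mu$ is plurisubharmonic, and hence so is $\var$.

\medskip\noindent\emph{Step 3. Proof of {\rm(a)}.}
For $\mu<\nu$ the number $k_\nu\delta_\mu$ is an integer. Define the polynomials
\[
P_\nu=\prod_{\mu<\nu}\Bigl(\frac{z_2-a_\mu}{b\,r_\mu}\Bigr)^{k_\nu\delta_\mu},\qquad f_\nu=A^{-1}P_\nu\cdot(\zeta_2\cdots\zeta_m)^{q-1}.
\]
By \eqref{eq:G},
\begin{equation}\label{eq:P}
\log|P_\nu|\le k_\nu\sum_{1\le\mu<\nu}\var_\mu\ \text{ on }\C^m,\qquad\text{with equality on }\Pi_\nu.
\end{equation}
Equality holds because on $\Pi_\nu$ we have $|\zeta_2^{(\mu)}|\ge3$ and $\chi_\mu=0$ for all $\mu<\nu$. In particular $P_\nu$ has no zero on $\Pi_\nu$. Since all terms of $\var$ are nonnegative, (a) will follow from
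\begin{equation}\label{eq:need}
|\zeta_2\cdots\zeta_m|^{q-1}\le A\,e^{k_\nu(\var_0+\var_\nu)}\quad\text{on }Z.
\end{equation}
Let $z\in Z$. If $|\zeta_j|\le2+\eta_\nu$ for all $j$, then $k_\nu\var_\nu\ge|F|^2$, and \eqref{eq:need} follows from \eqref{eq:local}. Otherwise $|\zeta_j|>2+\eta_\nu$ for some $j\ge2$, and then
\[
k_\nu(\var_0+\var_\nu)\ge4^q\,\delta_\nu\,G(2+\eta_\nu).
\]
As $Z$ is bounded, the logarithm of the left side of \eqref{eq:need} is at most $C_\nu q$. So \eqref{eq:need} holds for large $q$.

\medskip\noindent\emph{Step 4. Proof of {\rm(b)}.}
Let $g\in\Oc(B)$ agree with $f_\nu$ on $\{z_1=0\}$. On $\Pi_\nu\cap\{F=0\}$, both $\var_0$ and $\var_\nu$ vanish. Hence $k_\nu\var\le\log|P_\nu|+1$ there, by \eqref{eq:P} and \eqref{eq:tail}. Lemma \ref{lem:fermat}, applied to $Ag/P_\nu$, gives
\[
\sup_B|g|e^{-k_\nu\var}\ge(eA)^{-1}2^{(m-1)(q-2)}.
\]
Now put
\[
\gamma_\nu=\frac{m-1}2\cdot\frac{\log2}{\log(2+4\eta_\nu)}.
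\]
Then $\gamma_\nu\to(m-1)/2$ as $\nu\to\infty$. For fixed $\nu$, \eqref{eq:k} shows that $k_\nu^{\gamma_\nu}=o(2^{(m-1)q})$ as $q\to\infty$. Thus the lower bound exceeds $\nu^3k_\nu^{\gamma_\nu}$ for large $q$.
\end{proof}

\section{Extension, Cousin problems and bundles}

Let $\var$, $k_\nu$, $f_\nu$ and $\gamma_\nu$ be given by Proposition \ref{prop:weight} with $m=n-1$, and let $D$ be the domain \eqref{eq:D}. For $s\ge0$ put
\begin{equation}\label{eq:f}
f(z,w)=\sum_{\nu\ge1}\nu^{-2}k_\nu^{-s}f_\nu(z)\,w^{k_\nu}.
\end{equation}
By Proposition \ref{prop:weight}(a) and Lemma \ref{lem:upper}, the series converges in $\A^s(K_1)$. Fix $t$ as in Theorem \ref{thm:main}. Either $s-t=0$ or $s-t<(m-1)/2$, so
\begin{equation}\label{eq:st}
s-t\le\gamma_\nu\quad\text{for all large }\nu.
\end{equation}

\begin{prop}\label{prop:noext}
No $g\in\A^t(\ov D)$ agrees with $f$ on $D\cap\{z_1=0\}$.
\end{prop}

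\begin{proof}
Suppose that $g=\sum g_k(z)w^k$ does. Comparing coefficients, we find that $\nu^2k_\nu^{s}\,g_{k_\nu}=f_\nu$ on $B\cap\{z_1=0\}$. Proposition \ref{prop:weight}(b) and Lemma \ref{lem:lower} give
\[
\nu^3k_\nu^{\gamma_\nu}\le\nu^2k_\nu^s\,\sup_B|g_{k_\nu}|e^{-k_\nu\var}\le C\nu^2k_\nu^{s-t}.
\]
By \eqref{eq:st}, $\nu\le C$ for all large $\nu$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The general properties of $D$ are in Lemma \ref{lem:geometry}, and (i) is Proposition \ref{prop:noext}. Fix a smooth function $\beta$ of $|z_1|$ that vanishes near $\{|z_1|\le\frac14\}$ and equals $1$ near $\{|z_1|\ge\frac12\}$.

\medskip\noindent(ii) Suppose that $f/z_1=u_1-u_2$ with $u_i\in\A^t(K_i)$. The functions $f-z_1u_1$ on $K_1$ and $-z_1u_2$ on $K_2$ agree on $K_1\cap K_2$. They define a function $g$ on $\ov D$, and the partition of unity $1-\beta$, $\beta$ shows that $g\in\A^t(\ov D)$. We have $g=f$ on $\{z_1=0\}$, contrary to (i).

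\medskip\noindent(iii) A section of the line bundle is a pair of functions $\sigma_i$ on $K_i$ with $\sigma_1=e^c\sigma_2$ on $K_1\cap K_2$. Extend $\beta c$ by zero to $K_1$, and $(\beta-1)c$ by zero to $K_2$. The pair $(e^{\beta c},e^{(\beta-1)c})$ is a continuous section without zeros, so the bundle is topologically trivial. It is holomorphically trivial over $D$, because the Cousin problem for $c$ is solvable on the open pseudoconvex domain.

Suppose that $(\sigma_1,\sigma_2)$ is a section of class $\A^t$ without zeros. Then $\sigma_1e^{-\beta c}$ and $\sigma_2e^{(1-\beta)c}$ agree on $K_1\cap K_2$, and define a continuous function without zeros on $\ov D$. Since $\ov D$ is contractible, this function has a continuous logarithm $v$. The functions
\[
u_1=v+\beta c,\qquad u_2=v+(\beta-1)c
\]
are continuous logarithms of $\sigma_1$ and $\sigma_2$. Hence $u_i\in\A^t(K_i)$. But $u_1-u_2=c$, contrary to (ii).

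\medskip\noindent(iv) A global section of class $\A^t$ consists of functions $h\in\A^t(\ov D)$ and $u_i\in\A^t(K_i)$ with $u_1-u_2=ch$. Suppose that such sections generate every fiber. By compactness, finitely many of them have components $h$ with no common zero. By Lemma \ref{lem:geometry}, some combination with polynomial coefficients is a section $(u_1,u_2,h)$ in which $h$ has no zero on $\ov D$. Then $c=u_1/h-u_2/h$, again contrary to (ii).

\medskip
Finally, let $n=2$. Near a boundary point with $w\ne0$, the domain is given by
\[
\log|w|+\var(z)-\tfrac12\log\bigl(1-\Theta(|z|^2)\bigr)<0.
\]
The last term on the left is subharmonic, so the point is strictly pseudoconvex if $\Delta\var(z)>0$. At a boundary point with $w=0$, the complex tangent line is spanned by $\partial/\partial w$, and the Levi form of $\rho$ on this vector is $e^{2\var}>0$. Thus all weakly pseudoconvex points lie in the annulus
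\[
\{(x,e^{-\var(x)+i\theta}):x\in[-2,2],\ \theta\in\R\}.
\]
Its tangent vectors in the directions of $x$ and $\theta$ have the form $(1,\ast)$ and $(0,iw)$. They are linearly independent over $\C$, so the annulus is totally real.
\end{proof}

\begin{rem}\label{rem:bounded}
Suppose that $t=0$ is allowed, that is, $s=0$ or $s<(n-2)/2$. By the last statement of Lemma \ref{lem:lower}, the proofs of (i) and (ii) apply to bounded holomorphic functions. So the restriction of $f$ to $D\cap\{z_1=0\}$ has no bounded holomorphic extension to $D$, and $c$ is not a difference of bounded holomorphic functions on the interiors of $K_1$ and $K_2$.
\end{rem}

\end{document}
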